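\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{\bf Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{A short proof of the David--Perstneva theorem on orthogonal nets of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
David and Perstneva showed that a rectangle can be foliated by two orthogonal families of curves, so that the roughly vertical curves carry the bottom side to the top side by any given small $C^k$ perturbation of the identity, while the roughly horizontal ones leave at the height where they entered. We give a short proof that uses only calculus, the contraction principle, and the intermediate value theorem.

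We treat the slope of the curves as an additional unknown. This turns the problem into a quadratic equation that can be iterated with no loss of derivatives. As a result, the net is of class $C^k$ rather than $C^{\lfloor k/2\rfloor}$, and the map from the left side to the right side can be prescribed as well.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{S1}

The purpose of this note is to give an elementary proof of the main theorem of \cite{DP}. We state the result in Subsection \ref{S1S1}, comment on it in Subsection \ref{S1S2}, and discuss earlier work in Subsection \ref{S1S3}.

\subsection{Nets, targets, and the statement}
\label{S1S1}

Let $R=I\times J$, with $I=[0,1]$ and, after a vertical translation, $J=[0,\ell]$, $0<\ell\le 1$. Fix an integer $k\ge1$ and two $C^k$ functions $\psi,\varphi:\R\to\R$, supported in $I$ and $J$ respectively. We call them the targets: we want red curves that go from $(x,0)$ to $(x+\psi(x),\ell)$, and green curves that go from $(0,t)$ to $(1,t+\varphi(t))$.

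Set $N_k(\psi)=\sup|\psi^{(k)}|$, and let $\|\cdot\|_{C^j}$ be the largest sup norm of a partial derivative of total order at most $j$. Since $|I|,|J|\le1$, repeated integration gives
\begin{equation}\label{1a1}
\|\psi\|_{C^k}=N_k(\psi)\quad\text{and}\quad\|\varphi\|_{C^k}=N_k(\varphi).
\end{equation}
As in \cite{DP}, the curves are graphs, and they are extended to the whole plane.

\begin{defi}\label{d1}
A $C^k$ net with targets $\psi,\varphi$ is a pair of $C^k$ functions $(x,T)\mapsto r_x(T)$ and $(X,t)\mapsto g_t(X)$ on $\R^2$, with the following properties. Call $R_x=\{(r_x(T),T):T\in\R\}$ the red curves and $G_t=\{(X,g_t(X)):X\in\R\}$ the green curves.
\begin{itemize}
\item[(a)] Each point of $\R^2$ lies on exactly one red curve and exactly one green curve, and all the $r_x$ and $g_t$ are $10^{-1}$-Lipschitz.
\item[(b)] The curves are orthogonal: $r_x'(T)+g_t'(X)=0$ when $(X,T)\in R_x\cap G_t$.
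\item[(c)] $r_x(T)=x$ for $T\le0$, and $r_x(T)=x+\psi(x)$ for $T\ge\ell$. Likewise, $g_t(X)=t$ for $X\le0$, and $g_t(X)=t+\varphi(t)$ for $X\ge1$.
\item[(d)] $r_x\equiv x$ for $x\notin(0,1)$, and $g_t\equiv t$ for $t\notin(0,\ell)$.
\end{itemize}
\end{defi}

By (a) and (d), the sides of $R$ lie on curves of the net, and each of the two families $\{R_x\}_{x\in I}$ and $\{G_t\}_{t\in J}$ foliates $R$.

\begin{thm}\label{t1}
For $k\ge1$ and $0<\ell\le1$ there is $\varepsilon=\varepsilon(k,\ell)>0$ such that, if $N_k(\psi)+N_k(\varphi)\le\varepsilon$, there is a $C^k$ net with targets $\psi,\varphi$. Moreover, for $0\le j\le k$,
\begin{equation}\label{1a2}
\|r_x(T)-x\|_{C^j}+\|g_t(X)-t\|_{C^j}\le C\,|J|^{-j}\big(N_k(\psi)+N_k(\varphi)\big)^{1/2},
\end{equation}
where the norms are taken in both variables and $C$ depends only on $k$.
\end{thm}

Theorem 1.1 of \cite{DP} says that for $k\ge2$ and $\varphi=0$ there is a net of class $C^m$, $m=\lfloor k/2\rfloor$, with the bound $C|J|^{-m-1}N_k(\psi)^{1/2}$. It follows from Theorem \ref{t1} by taking $j=m$.

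\subsection{Remarks on the statement}
\label{S1S2}

\begin{rem}[\bf About the constants]
As in \cite{DP} (see the comment after Theorem 1.1 there), $\varepsilon$ depends on $|J|$ and $C$ does not. The dependence of $\varepsilon$ cannot be avoided, since (a) and (c) force $|\psi|\le|J|/10$. The bound in \cite{DP} vanishes with $\psi$, so we read it, as in \eqref{1a2}, as a bound for the deviation from the straight net.
\end{rem}

\begin{rem}[\bf About regularity and size]
The class $C^k$ is the best possible, because $r_x(\ell)=x+\psi(x)$. We check in Section \ref{S6} that the exponent $1/2$ is optimal too, and that $C^\infty$ targets with a small $C^1$ norm give $C^\infty$ nets. The last point answers a question of De Lellis reported in \cite[Remark 1.6]{DP}.
\end{rem}

\begin{rem}[\bf About the second target]
Whether $\varphi$ can be prescribed together with $\psi$ is the double control question of \cite[Remark 1.7]{DP}. Allowing $\varphi\neq0$ adds nothing to the length of our proof.
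\end{rem}

\subsection{Earlier work}
\label{S1S3}

David and Perstneva introduced this problem in order to build elliptic operators with a scalar coefficient and a well-behaved elliptic measure on Reifenberg flat domains; see \cite[Subsection 1.3]{DP}. They reach the target by composing special diffeomorphisms, for which a symmetry provides the net. Their main proof uses infinitely many of these, built from wavelets and commutators at smaller and smaller scales. A second argument \cite[Section 12]{DP}, which they credit to ChatGPT, uses finitely many. It rests on Tsuboi's decomposition of a diffeomorphism into four commutators \cite{Ts}, and gives a smaller exponent than $1/2$.

In \cite[Remark 1.4]{DP} they also consider linearizing and iterating, and identify two obstacles: the linearized problem only reaches targets with $\int\psi=0$, and each iteration costs a derivative. We follow this route and remove both obstacles. That the integral of $\psi$ can be produced by a second order effect is their observation \cite[Section 5]{DP}; Lemma \ref{l2} below replaces their commutators.

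The other ingredients are classical in their own settings. Orthogonal nets with given tangent directions are described by a linear hyperbolic system, in the tradition of Lam\'e, Combescure and Darboux; see \cite{Da}, and \cite{BMS} for related Goursat problems. Solving up to one scalar equation is the Lyapunov--Schmidt method. Recovering a missing direction from higher order terms is the power series method of Coron and Cr\'epeau \cite{CC} in control theory. The iteration for an equation $w=y+B(w,w)$ is familiar from the Navier--Stokes equations \cite{FK}. No result from any of these references is used below.

\medskip
In Section \ref{S2} we write the problem as a system of two equations. The system is linearized in Section \ref{S3} and solved in Section \ref{S4}, and Section \ref{S5} turns the solution into curves, which ends the proof. Section \ref{S6} contains two complements that are not needed for Theorem \ref{t1}.

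\section{The slope as an unknown, and a summary of the proof}
\label{S2}

We look for the point where $R_x$ meets $G_t$, in the form
\[
\Phi(x,t)=\big(x+u(x,t),\,t+v(x,t)\big).
\]
The curves are orthogonal if, for some function $p(x,t)$, the vector $\dt\Phi$ is parallel to $(p,1)$ and $\dx\Phi$ is parallel to $(1,-p)$. That is,
\begin{equation}\label{2a1}
\dt u=p+p\,\dt v,\qquad \dx v=-p-p\,\dx u .
\end{equation}
We ask that $p$ vanish outside $R$, and that for all $x,t\in\R$,
\begin{equation}\label{2a2}
u(x,0)=0,\qquad v(0,t)=0,\qquad u(x,\ell)=\psi(x),\qquad v(1,t)=\varphi(t).
\end{equation}

It is important not to eliminate $p$. Doing so creates the product $\dx u\,\dt u$, and an integration in one variable restores only one of these two derivatives. In \eqref{2a1}, the first equation contains only $t$-derivatives and the second only $x$-derivatives. So nothing is lost if we count the derivatives in each variable separately.

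Accordingly, let $\cA$ be the Banach space of functions $h$ on $\R^2$ whose derivatives $\dx^i\dt^jh$, $0\le i,j\le k$ (taken as distributions), are bounded continuous functions. Its norm is
\[
\|h\|=\max_{0\le i,j\le k}\ \sup_{\R^2}|\dx^i\dt^jh| .
\]
Thus $\cA\subset C^k$ and $\|h\|_{C^k}\le\|h\|$. Also, $\cA$ contains $a(x)b(t)$ whenever $a$ and $b$ are compactly supported $C^k$ functions. Our unknown $w=(p,u,v)$ will lie in the Banach space
\[
E=\big\{(p,u,v)\in\cA^3:\ p=0\text{ outside }R\big\},\qquad \|w\|=\max(\|p\|,\|u\|,\|v\|).
\]

From now on we set
\[
\delta=\big(N_k(\psi)+N_k(\varphi)\big)^{1/2}.
\]
Constants called $C$ depend only on $k$, and constants called $K$ depend only on $k$ and $\ell$. Both may change from line to line. ``For $\delta$ small'' means for $\delta$ below a threshold that depends only on $k$ and $\ell$.

\begin{prop}\label{p1}
For $\delta$ small, \eqref{2a1} and \eqref{2a2} have a solution $w=(p,u,v)\in E$ such that $\|w\|\le10^{-1}$ and
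\begin{equation}\label{2a3}
\|u\|_{C^j}+\|v\|_{C^j}\le C\ell^{-j}\delta\quad\text{for }0\le j\le k.
\end{equation}
\end{prop}

Here is the plan. Adding the two equations of \eqref{2a1} and integrating over $R$, we see that every solution satisfies
\begin{equation}\label{2a4}
\int\psi+\int\varphi=Q(w),\qquad\text{where}\quad Q(w)=\iint_R p\,(\dt v-\dx u)\,dx\,dt .
\end{equation}
This will be the only obstruction. We find explicit solutions $z_\lambda$ of the linearized system, with zero targets, on which the quadratic form $Q$ takes both signs. Near $\delta z_\lambda$, a contraction solves the problem up to an error proportional to the defect in \eqref{2a4}. Finally we choose $\lambda$ so that this defect vanishes.

\section{The linearized system}
\label{S3}

Without its quadratic terms, \eqref{2a1} becomes
\begin{equation}\label{3a1}
\dt u=p,\qquad\dx v=-p,\qquad\text{with } u(x,0)=v(0,t)=0.
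\end{equation}
Choose $\alpha\in C_c^\infty(0,1)$ with $\int\alpha=1$, and set $\beta(t)=\ell^{-1}\alpha(t/\ell)$. Given $C^k$ functions $a$ and $b$, supported in $I$ and $J$ respectively, put
\begin{equation}\label{3a2}
\begin{gathered}
q(x,t)=a(x)\beta(t)-\alpha(x)b(t)+\alpha(x)\beta(t)\int b,\\
L(a,b)=\Big(q,\ \int_0^tq(x,t')\,dt',\ -\int_0^xq(x',t)\,dx'\Big).
\end{gathered}
\end{equation}
Then $L$ is linear, $L(a,b)\in E$, and $\|L(a,b)\|\le K(\|a\|_{C^k}+\|b\|_{C^k})$. The triple $(p,u,v)=L(a,b)$ solves \eqref{3a1}, and integrating $q$ in each variable gives
\begin{equation}\label{3a3}
u(x,\ell)=a(x),\qquad v(1,t)=b(t)-\Big(\int a+\int b\Big)\beta(t).
\end{equation}

Next come the solutions with zero targets.

\begin{lem}\label{l2}
There are solutions $z_\lambda=(p,u,v)\in E$ of \eqref{3a1}, for $-1\le\lambda\le1$, which depend affinely on $\lambda$, vanish on $\partial R$ and outside $R$, and satisfy
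\[
Q(z_\lambda)=2\lambda\qquad\text{and}\qquad\|u\|_{C^j}+\|v\|_{C^j}\le C\ell^{-j}\quad\text{for }0\le j\le k.
\]
\end{lem}

\begin{proof}
Take a nonzero $\rho\in C_c^\infty(0,1)$, and set $F_0=\rho(x)\rho(t)$ and $F_1=\dx\dt F_0=\rho'(x)\rho'(t)$. Multiplying $\rho$ by a constant, we may assume that $\iint|\nabla F_1|^2=1$. Let
\[
H(x,t)=\ell\,(F_0+\lambda F_1)(x/\ell,t/\ell),\qquad z_\lambda=(\dx\dt H,\ \dx H,\ -\dt H).
\]
Since $H$ is smooth and supported in $(0,\ell)^2\subset R$, only the value of $Q(z_\lambda)$ needs a verification. For $F,G\in C_c^\infty(\R^2)$, write $\langle F,G\rangle=-\iint\dx\dt F\,\Delta G$. This form is symmetric, by integration by parts, and a change of scale gives
\[
Q(z_\lambda)=\langle H,H\rangle=\langle F_0+\lambda F_1,F_0+\lambda F_1\rangle .
\]
For a product $F=a(x)b(t)$ we have $\langle F,F\rangle=-\int a'a''\int bb'-\int aa'\int b'b''=0$. Hence
\[
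Q(z_\lambda)=2\lambda\langle F_0,F_1\rangle=-2\lambda\iint F_1\Delta F_1=2\lambda\iint|\nabla F_1|^2=2\lambda.\qedhere
\]
\end{proof}

\section{We solve the quadratic system}
\label{S4}

In this section we prove Proposition \ref{p1}. For $w=(p,u,v)$ and $\wt w=(\wt p,\wt u,\wt v)$ in $E$, set
\begin{equation}\label{4a1}
U(x,t)=\int_0^t(p\,\dt\wt v)(x,t')\,dt',\qquad V(x,t)=-\int_0^x(p\,\dx\wt u)(x',t)\,dx'.
\end{equation}

\begin{lem}\label{l3}
$U$ and $V$ lie in $\cA$, and $\|U\|+\|V\|\le C\|w\|\,\|\wt w\|$.
\end{lem}

\begin{proof}
Let $0\le i,j\le k$. If $j\ge1$, then $\dx^i\dt^jU=\dx^i\dt^{j-1}(p\,\dt\wt v)$. If $j=0$, then $\dx^iU=\int_0^t\dx^i(p\,\dt\wt v)\,dt'$, and the integrand vanishes for $t'\notin J$. In both cases, Leibniz' rule puts at most $k$ derivatives in each variable on $p$ and on $\wt v$. The proof for $V$ is the same, with the variables exchanged.
\end{proof}

The functions $U(\cdot,\ell)$ and $V(1,\cdot)$ are $C^k$, and they are supported in $I$ and $J$ because $p$ vanishes outside $R$. So
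\begin{equation}\label{4a2}
B(w,\wt w)=(0,U,V)-L\big(U(\cdot,\ell),V(1,\cdot)\big)
\end{equation}
defines a bilinear map $E\times E\to E$, with $\|B(w,\wt w)\|\le M\|w\|\,\|\wt w\|$ for some $M=M(k,\ell)$. For $-1\le\lambda\le1$ we consider the equation
\begin{equation}\label{4a3}
w=y_\lambda+B(w,w),\qquad\text{where}\quad y_\lambda=\delta z_\lambda+L(\psi,\varphi).
\end{equation}

\medskip\noindent{\bf The fixed point.}
By \eqref{1a1}, $\|L(\psi,\varphi)\|\le K\delta^2$. So for $\delta\le1$ we have $\|y_\lambda\|\le K_0\delta$, with $K_0=K_0(k,\ell)$. If also $8MK_0\delta\le1$, the map $w\mapsto y_\lambda+B(w,w)$ sends the closed ball $\{\|w\|\le2K_0\delta\}$ to itself, and it is $\frac12$-Lipschitz there. Call $w_\lambda$ its fixed point in this ball. Then $\|w_\lambda-w_{\lambda'}\|\le2\|y_\lambda-y_{\lambda'}\|$, so $w_\lambda$ depends continuously on $\lambda$. In addition, \eqref{4a3} gives
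\begin{equation}\label{4a4}
\|w_\lambda-\delta z_\lambda\|\le\|L(\psi,\varphi)\|+M\|w_\lambda\|^2\le K\delta^2 .
\end{equation}

\medskip\noindent{\bf What the fixed point solves.}
Write $w_\lambda=(p,u,v)$, and let $U,V$ be given by \eqref{4a1} with $w=\wt w=w_\lambda$. Equation \eqref{4a3} says that
\[
(p,\,u-U,\,v-V)=\delta z_\lambda+L(a,b),\qquad a=\psi-U(\cdot,\ell),\quad b=\varphi-V(1,\cdot).
\]
The right-hand side solves \eqref{3a1}. Therefore $\dt u=p+\dt U$ and $\dx v=-p+\dx V$, which is \eqref{2a1}, and also $u(x,0)=v(0,t)=0$. Next, by \eqref{3a3} and because $z_\lambda$ has zero targets,
\[
u(x,\ell)=\psi(x),\qquad v(1,t)=\varphi(t)-\mu(\lambda)\beta(t),
\]
where
\[
\mu(\lambda)=\int a+\int b=\int\psi+\int\varphi-Q(w_\lambda).
\]
Thus $w_\lambda$ satisfies \eqref{2a1} and \eqref{2a2} as soon as $\mu(\lambda)=0$.

\medskip\noindent{\bf The choice of $\lambda$.}
Since $Q$ is a bounded quadratic form on $E$, the function $\mu$ is continuous, and \eqref{4a4} and Lemma \ref{l2} give
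\[
|Q(w_\lambda)-2\lambda\delta^2|\le K\delta^3 .
\]
For $\delta$ small, it follows that $Q(w_1)\ge\delta^2$ and $Q(w_{-1})\le-\delta^2$. On the other hand, $|\int\psi+\int\varphi|\le\delta^2$ by \eqref{1a1}. Hence $\mu(1)\le0\le\mu(-1)$, and $\mu(\lambda)=0$ for some $\lambda\in[-1,1]$.

We take $w=w_\lambda$ for this $\lambda$. For $\delta$ small, $\|w\|\le2K_0\delta\le10^{-1}$. Finally, by Lemma \ref{l2} and \eqref{4a4},
\[
\|u\|_{C^j}+\|v\|_{C^j}\le C\ell^{-j}\delta+K\delta^2\quad\text{for }0\le j\le k,
\]
and this gives \eqref{2a3} once $K\delta\le1$. Proposition \ref{p1} is proved.\qed

\section{We draw the curves and prove Theorem \ref{t1}}
\label{S5}

Let $(p,u,v)$ be as in Proposition \ref{p1}. The first derivatives of $u$ and $v$ are at most $10^{-1}$ in absolute value. So each of the maps
\[
\Phi(x,t)=(x+u,\,t+v),\qquad S_1(x,t)=(x,\,t+v),\qquad S_2(x,t)=(x+u,\,t)
\]
is the identity plus a $C^k$ contraction, and hence is a $C^k$ diffeomorphism of $\R^2$. Define
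\begin{equation}\label{5a1}
r_x(T)=x+u\circ S_1^{-1}(x,T),\qquad g_t(X)=t+v\circ S_2^{-1}(X,t).
\end{equation}
These are $C^k$ functions of their two variables, and they are characterized by
\begin{equation}\label{5a2}
r_x\big(t+v(x,t)\big)=x+u(x,t),\qquad g_t\big(x+u(x,t)\big)=t+v(x,t).
\end{equation}
In other words, $R_x=\Phi(\{x\}\times\R)$ and $G_t=\Phi(\R\times\{t\})$. We now check Definition \ref{d1}.

Since $\Phi$ is a bijection, each point $(X,T)=\Phi(x,t)$ lies on exactly one red curve, $R_x$, and one green curve, $G_t$. Differentiate the first identity of \eqref{5a2} in $t$ and the second one in $x$. By \eqref{2a1},
\[
r_x'(T)=\frac{\dt u}{1+\dt v}=p(x,t),\qquad g_t'(X)=\frac{\dx v}{1+\dx u}=-p(x,t).
\]
As $|p|\le10^{-1}$, this proves (a) and (b).

If $t\notin(0,\ell)$, then $p(\cdot,t)=0$, so \eqref{2a1} and \eqref{2a2} give $v(\cdot,t)=0$. They also give $u(\cdot,t)=0$ for $t\le0$, and $u(\cdot,t)=\psi$ for $t\ge\ell$. By \eqref{5a2}, we get that $g_t\equiv t$ for $t\notin(0,\ell)$, that $r_x(t)=x$ for $t\le0$, and that $r_x(t)=x+\psi(x)$ for $t\ge\ell$. The same argument with the variables exchanged gives the other half of (c) and (d).

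It remains to prove \eqref{1a2}. The derivatives of $S_1^{-1}$ of orders $1$ to $k$ are universal polynomials in $(1+\dt v)^{-1}$ and the derivatives of $v$ of order at most $k$, evaluated at $S_1^{-1}$. Since $\|v\|_{C^k}\le10^{-1}$, they are bounded by $C$. The chain rule then gives $\|u\circ S_1^{-1}\|_{C^j}\le C\|u\|_{C^j}$ for $0\le j\le k$, and similarly $\|v\circ S_2^{-1}\|_{C^j}\le C\|v\|_{C^j}$. Now \eqref{1a2} follows from \eqref{5a1} and \eqref{2a3}, and Theorem \ref{t1} is proved.\qed

\section{Two complements}
\label{S6}

\subsection{The square root is needed}

\begin{prop}
If a $C^1$ net with targets $\psi,\varphi$ satisfies $\|r_x(T)-x\|_{C^1}\le\kappa$ and $\|g_t(X)-t\|_{C^1}\le\kappa$, then $|\int\psi+\int\varphi|\le2|J|\kappa^2$.
\end{prop}

Applied to small multiples of a fixed $\psi$ with $\int\psi\ne0$, and to $\varphi=0$, this shows that the exponent $1/2$ in \eqref{1a2} cannot be increased when $j\ge1$.

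\begin{proof}
By the Lipschitz bounds in (a), the equations $X=r_x(T)$, $T=g_t(X)$ have a unique solution $(X,T)$. It is a $C^1$ function of $(x,t)$ by the implicit function theorem. Set $p=r_x'(T)=-g_t'(X)$. Differentiating the two equations, we find
\[
\dt X=p\,\dt T,\qquad\dx T=-p\,\dx X,\qquad(1+p^2)\,\dx X=\dx r,\qquad(1+p^2)\,\dt T=\dt g,
\]
where $\dx r$ and $\dt g$ are the derivatives with respect to the labels of the curves. So $|p|\le\kappa$ and $|\dt T-\dx X|\le2\kappa$. By (c) and (d),
\[
\int\psi+\int\varphi=\iint_R(\dt X+\dx T)=\iint_Rp\,(\dt T-\dx X),
\]
and the estimate follows.
\end{proof}

\subsection{Smooth targets give smooth nets}

\begin{prop}
If $\psi$ and $\varphi$ are $C^\infty$ and $N_1(\psi)+N_1(\varphi)$ is small enough, depending only on $\ell$, then the net constructed above with $k=1$ is $C^\infty$.
\end{prop}

\begin{proof}
We use the space $E$ and its norm with $k=1$. For smooth $w\in E$ with bounded derivatives, set $[w]_s=\max_{i+j\le s}\|\dx^i\dt^jw\|$. We claim that for $s\ge1$,
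\begin{equation}\label{6a1}
[B(w,w)]_s\le K\|w\|\,[w]_s+K_s[w]_{s-1}^2,
\end{equation}
where $K_s$ may depend on $s$ but $K$ does not.

The integrands in \eqref{3a2} and \eqref{4a1} are smooth and supported in $R$, so derivatives commute with these integrations. When Leibniz' rule distributes $s$ derivatives over $p\,\dt v$ or $p\,\dx u$, the two terms where all of them fall on the same factor have coefficient $1$. In the other terms, each factor receives at most $s-1$ of them. By Lemma \ref{l3}, $[(0,U,V)]_s$ is therefore bounded as in \eqref{6a1}, while $[(0,U,V)]_{s-1}\le K_s[w]_{s-1}^2$. For the other part of \eqref{4a2}, take $a=U(\cdot,\ell)$ and $b=V(1,\cdot)$ in \eqref{3a2}. In $\dx^i\dt^jq$, $i+j\le s$, the function $a$ or $b$ receives $s$ derivatives only when its cofactor $\beta$ or $\alpha$ receives none. Hence
\[
[L(a,b)]_s\le K[(0,U,V)]_s+K_s[(0,U,V)]_{s-1},
\]
and \eqref{6a1} follows.

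Now fix the $\lambda$ chosen in Section \ref{S4}. The iterates $w^0=0$, $w^{n+1}=y_\lambda+B(w^n,w^n)$ are smooth with bounded derivatives, satisfy $\|w^n\|\le2K_0\delta$, and converge to $w_\lambda$ in $E$. For $\delta$ small, independently of $s$, \eqref{6a1} gives
\[
[w^{n+1}]_s\le[y_\lambda]_s+\tfrac12[w^n]_s+K_s[w^n]_{s-1}^2 .
\]
By induction on $s$, $\sup_n[w^n]_s<\infty$ for every $s$. So $w_\lambda$ is $C^\infty$ by the Arzel\`a--Ascoli theorem, and so are the functions in \eqref{5a1}.
\end{proof}

\end{document}
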